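\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Pro}[Def]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{ex}[Def]{Example}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Degenerate $\ZZ_N$ graded discrete Lax pairs and their Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fordy and Xenitidis classified the generic coprime $\ZZ_N$ graded discrete Lax
pairs and left the degenerate case open. We settle that case for every $N$,
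every level structure and every pattern of vanishing entries, by means of a
Newton polygon. Its area determines the exact number of first integrals per
lattice site. Each degenerate system reduces to a minimal one, and the minimal
systems, up to gauge equivalence, correspond bijectively to an explicit set of
lattice polygons.

A polygon with $s$ lower sides gives $s-1$ commuting hierarchies of local
symmetries in the degenerate direction, and $s$ can be arbitrarily large. The
same construction proves that the known master symmetries generate commuting
symmetries, in the generic case as well. We also show that the fully degenerate
case is not empty.
\end{abstract}

\emph{Keywords}: Discrete integrable system, Lax pair, Newton polygon, first
integral, symmetry.

\section{Introduction}

Beyond the scalar equations on quad-graphs \cite{ABS}, few families of
integrable difference equations have been classified in full. A large family
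with $N\times N$ Lax matrices is the $\ZZ_N$ graded class of Fordy and Xenitidis
\cite{FX,FX1}. Its \emph{coprime} part is divided according to two constants $a$
and $b$, which enter the determinants of the Lax matrices. The \emph{generic}
case $ab\ne0$ was classified in \cite{FX,FX1}. Its symmetries were studied
further in \cite{FX2,FX3} and its solutions in \cite{Shi,Fu}.

The \emph{degenerate} case $a\ne0$, $b=0$ contains Hirota's KdV equation and the
two-component and six-point equations of \cite{BMX}, and is related to
discretisations of the Bogoyavlensky lattices \cite{NP}. It was treated in
\cite{FX} through examples, and we know of no later classification. The examples
behave very differently from one another. Some collapse to ordinary difference
equations, some have local symmetries in both directions, and for others the
general construction gave only a trivial or a nonlocal symmetry in the $n$
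direction.

In this paper we account for all degenerate systems. Such a system is specified
by $N$, a level $k$ and the set $Z$ of vanishing entries of its second Lax
matrix. We attach to it a lattice polygon $P$, of area $A/2$ and with $s$ lower
sides, and put $d=N-|Z|-A$. We prove the following.
\begin{enumerate}
\item The system has exactly $d$ independent first integrals per site for the
shift in $m$. It has integrals for the shift in $n$ only when $A=0$, and it is
then Darboux integrable (Proposition \ref{integrals}).
\item Systems with $d=0$ are gauge equivalent if and only if their polygons
coincide, and every polygon allowed by the level occurs. Any other system has a
reduction, and a B\"acklund transformation, to one of these with the same
polygon (Propositions \ref{classification} and \ref{backlund}).
\item There are $s-1$ infinite hierarchies of local symmetries in the $n$
direction and one in the $m$ direction, all commuting (Proposition
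\ref{symmetries}). Thus every degenerate system is either Darboux integrable or
has local hierarchies in \emph{both} directions.
\end{enumerate}
For instance, take $N=3$, level structure $(0,1;1,2)$ and $v^{(2)}=0$, where
only a nonlocal symmetry in the $n$ direction was found in \cite{FX}. Here $d=1$
and $s=2$. With $y_n=v^{(1)}_{m,n}+v^{(0)}_{m,n-1}$, the quantity
\begin{equation}\label{intro-I}
I=\frac{v^{(0)}_{m,n-1}\,v^{(1)}_{m,n+2}}
{v^{(1)}_{m,n}\,v^{(0)}_{m,n+1}\;y_n\,y_{n+1}\,y_{n+2}}
\end{equation}
does not depend on $m$, and there is a local hierarchy starting with
(\ref{ex-sym}).

Our construction answers two further questions. The commutativity of the flows
generated by the master symmetry was left unproved in \cite{FX,FX2}, and their
compatibility with the discrete system was conjectured in \cite{FX}. We prove
both (Proposition \ref{master}). The \emph{fully degenerate} case $a=b=0$ is
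described in \cite{FX} as empty. We show that it contains nonlinear systems with
infinitely many symmetries, such as the one equivalent to
\begin{equation}\label{hex}
\phi_{m+2,n+2}\left(\frac1{\phi_{m+1,n+2}}-\frac1{\phi_{m+2,n+1}}\right)
=\frac{\phi_{m+1,n}-\phi_{m,n+1}}{\phi_{m,n}} .
\end{equation}

Several of our tools come from other subjects. Newton polygons classify the
finite dimensional integrable systems of Goncharov and Kenyon \cite{GK}, which
Fock and Marshakov \cite{FM} described by words in affine Weyl groups (see also
\cite{ILP}). The rules for elementary factors belong to the theory of total
positivity \cite{Lu,LP}. The use of positivity and Demazure powers to compute
slopes is due to He \cite{He2}, in whose work the number $d$ is the dimension of
an affine Deligne--Lusztig variety. Our symmetries come from a version of formal
diagonalisation \cite{DS,Mi}. Apart from textbook material, we quote the slope
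decomposition of difference modules \cite{Ke} and a theorem of He and Nie
\cite{HN}. Both are stated where they are used.

Section \ref{sec-lax} sets up the problem and Section \ref{sec-words} develops
the algebra. Sections \ref{sec-int}, \ref{sec-class} and \ref{sec-sym} deal with
first integrals, classification and symmetries. Each result is derived first and
then recorded as a proposition. The last section lists what remains open.

\section{Degenerate $\ZZ_N$-Graded Lax Pairs}\label{sec-lax}

We first recall the coprime Lax pairs and list their degenerations. We then
define the polygon and the notion of equivalence.

Throughout, $N\ge2$, upper indices are taken $\bmod N$, and $\cS_m,\cS_n$ are
the lattice shifts. The matrix $\Omega$ has entries
$\Omega_{i,j}=\delta_{j,i+1}$, $i,j\in\ZZ_N$, and $e_i$ is the diagonal matrix
with a single $1$ in position $i$. We put
$$
T=\lambda\Omega,\qquad z=\lambda^N,\qquad\mbox{so that}\quad T^N=z,\quad
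Te_i=e_{i-1}T .
$$
A matrix is \emph{graded} if it has the form $\sum_{j=0}^{N-1}X_j(z)T^j$ with
diagonal $X_j$, and is \emph{regular} at $z=\zeta$ if all $X_j$ are. Conjugation
by $\diag(1,\lambda,\dots,\lambda^{N-1})$ identifies graded matrices with
arbitrary matrix functions of $z$. It changes orders at $z=0$ by a bounded
amount, which will not affect our estimates.

\subsection{The Discrete System and its Zero Patterns}

The Lax matrices of \cite{FX} are $u\Omega^{k_1}+\lambda\Omega^{\ell_1}$ and
$v\Omega^{k_2}+\lambda\Omega^{\ell_2}$, where $u=\diag(u^{(i)})$,
$v=\diag(v^{(i)})$ and $\ell_1-k_1\equiv\ell_2-k_2$. In the coprime case this
difference is invertible $\bmod N$, and dividing all indices by it makes it
equal to $1$. Up to scalar factors, the Lax pair is then
\begin{equation}\label{lax}
\cS_m\Psi=L\Psi,\quad \cS_n\Psi=M\Psi,\qquad L=(u+T)T^{k_1},\quad
M=(v+T)T^{k_2}.
\end{equation}
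The condition $\cS_n(L)M=\cS_m(M)L$ has the solved form
\begin{equation}\label{sys}
\cS_nu^{(i)}=\frac{D^{(i+1)}}{D^{(i)}}\,u^{(i+k_2)},\quad
\cS_mv^{(i)}=\frac{D^{(i+1)}}{D^{(i)}}\,v^{(i+k_1)},\quad
D^{(i)}=u^{(i+k_2)}-v^{(i+k_1)} .
\end{equation}
This map is birational, because $D^{(i+1)}=\cS_nu^{(i)}-\cS_mv^{(i)}$. It
preserves $a=\prod u^{(i)}$ and $b=\prod v^{(i)}$, which we take to be
constants, as in \cite{FX}.

Let $u^{(i)}\equiv0$ for $i\in Z_1$ and $v^{(i)}\equiv0$ for $i\in Z_2$. The
other components are free, except that their product is fixed when the set is
empty. The map (\ref{sys}) is defined exactly when $Z_1-k_2$ and $Z_2-k_1$ are
disjoint, and these sets are then the zero patterns of $\cS_nu$ and $\cS_mv$.
This gives the list of degenerations.

\begin{Pro}[Admissible patterns]\label{patterns}
The system (\ref{sys}) restricts to the pattern $(Z_1,Z_2)$ if and only if
$$
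Z_1+k_2=Z_1,\qquad Z_2+k_1=Z_2,\qquad Z_1\cap Z_2=\emptyset .
$$
\end{Pro}

Both sets may be nonempty, in which case $a=b=0$. This is ruled out in \cite{FX}
by the assumption that $u^{(i)}\ne v^{(j)}$ for \emph{all} $i,j$, whereas
(\ref{sys}) needs only $D^{(i)}\ne0$.

We place $u$ on horizontal and $v$ on vertical edges. The data on a descending
staircase are free and determine all the others rationally. They generate the
field $\cF$ of \emph{local functions}, on which the shifts act as automorphisms.
Moving the staircase one square at a time, we see the following.
\begin{itemize}
\item[(F1)] The variables $u_{m,0}$, $v_{0,n}$ with $m,n\ge0$ are free. The field
$\cF_+$ which they generate contains all variables of the first quadrant, and
any local function can be shifted into $\cF_+$.
\item[(F2)] If $m$ is the largest index for which $I\in\cF_+$ depends on
$u_{m,0}$, then $\cS_mI$ depends on $u_{m+1,0}$. The same holds for $v_{0,n}$
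and $\cS_n$.
\end{itemize}

\subsection{The Newton Polygon}

In the degenerate case $Z_1=\emptyset$ and $Z=Z_2\neq\emptyset$. Since
$Z+k_1=Z$, the gauge transformation $\Psi\mapsto T^{-k_1m}\Psi$ removes $k_1$
and only relabels the components, without changing $Z$. We therefore study the
systems
\begin{equation}\label{D}
\cD(N,k,Z):\qquad L=u+T,\quad M=(v+T)T^k,\quad v^{(i)}=0\ \mbox{ for } i\in Z,
\end{equation}
with $0\le k<N$, an arbitrary nonempty $Z\subseteq\ZZ_N$, and a fixed $a\ne0$.

\begin{Def}[Polygon and defect]
Let $M_*$ be the matrix $M$ with $v^{(i)}=1$ for $i\notin Z$, and write
$\det(\mu+M_*)=\sum c_{r,p}\,\mu^{N-r}z^p$. The polygon $P$ is the convex hull
of the points $(r,p)$ with $c_{r,p}\ne0$. With $A$ equal to twice its area, the
\emph{defect} is $d=N-|Z|-A$. The system is \emph{minimal} if $d=0$.
\end{Def}

The powers of $\lambda$ in an $r\times r$ minor of $M_*$ lie between $rk$ and
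$r(k+1)$, and $\det M_*=\pm z^{k+1}$. Hence $P$ is of the following kind.

\begin{Def}[Polygon of level $k$]
This is a convex lattice polygon, possibly a segment, which lies in the triangle
with vertices $(0,0)$, $(N,k+1)$, $(N,k)$ and contains the first two of them but
not the third.
\end{Def}

Its lower boundary consists of vectors $(r_\alpha,p_\alpha)$,
$\alpha=1,\dots,s$, with \emph{slopes} $\nu_\alpha=p_\alpha/r_\alpha$ of
\emph{multiplicity} $r_\alpha$, and
\begin{equation}\label{area}
\frac kN\le\nu_1<\dots<\nu_s,\qquad \sum_\alpha r_\alpha\nu_\alpha=k+1,\qquad
A=\sum_{\alpha<\beta}r_\alpha r_\beta(\nu_\beta-\nu_\alpha).
\end{equation}

\begin{Def}[Equivalence]
Two Lax pairs are \emph{equivalent} if an isomorphism of their fields of local
functions, commuting with both shifts, takes one pair to
$\big(\cS_m(G)LG^{-1},\,\cS_n(G)MG^{-1}\big)$. Here $(L,M)$ is the other pair
and $G^{\pm1}$ are graded Laurent polynomials with local coefficients.
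\end{Def}

Equivalent systems are thus related by an autonomous, local change of variables
with a local inverse.

\section{Factorisation of the Lax Matrix}\label{sec-words}

A degenerate Lax matrix is a product of elementary factors. We use this to
relate $P$ to a permutation and to the growth of the products
$$
\Phi_t=\cS_n^{t-1}(M)\cdots\cS_n(M)\,M .
$$
The facts about Coxeter groups and affine permutations which we use are standard
\cite{BB}. The symbol $O(1)$ means bounded independently of $t$.

\subsection{Elementary Factors}\label{sec-push}

Put $x_i(c)=1+c\,e_iT^{-1}$. Let $i_1,\dots,i_l$ be the elements outside $Z$, in
cyclically increasing order starting after an element of $Z$. Since
$e_iT^{-1}e_j=0$ unless $j=i-1$,
\begin{equation}\label{word}
M=x_{i_1}(v^{(i_1)})\cdots x_{i_l}(v^{(i_l)})\,T^{k+1},\qquad l=N-|Z| .
\end{equation}
We call any product of \emph{letters} $x_i(c)$ and powers of $T$ a \emph{word}.
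We have $Tx_i(c)=x_{i-1}(c)T$ and the \emph{moves}
\begin{subequations}\label{moves}
\begin{align}
x_i(c_1)x_j(c_2)&=x_j(c_2)x_i(c_1), && j\ne i,\,i\pm1,\label{m1}\\
x_i(c_1)x_j(c_2)x_i(c_3)&=x_j\big(\tfrac{c_2c_3}{c_1+c_3}\big)\,x_i(c_1+c_3)\,
x_j\big(\tfrac{c_1c_2}{c_1+c_3}\big), && j=i\pm1,\ N\ge3,\label{m2}\\
x_i(c_1)x_i(c_2)&=x_i(c_1+c_2).\label{m3}
\end{align}
\end{subequations}

Let $\cB$ be the group of series $g=g_0+g_1T+\cdots$ with diagonal coefficients
and invertible $g_0$. The only negative power of $T$ in $x_i(c')\,g\,x_i(-c)$ is
a multiple of $e_iT^{-1}$. Equating it to zero, we get
\begin{equation}\label{push}
x_i(c')\,g=g'\,x_i(c),\qquad g'\in\cB,\qquad
c'=\frac{c\,g_0^{(i)}}{g_0^{(i-1)}-c\,g_1^{(i-1)}} .
\end{equation}
Repeating this, and conjugating by $T$ where it occurs, we can \emph{push} a
generic $g$ through any word $W$, so that $W'g=g'W$. The matrices $W'$ and $g'$
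are unique, since the only element of $\cB$ of the form $1+O(T^{-1})$ is $1$. In
each move the product determines the parameters on the right hand side.
Therefore \emph{pushing commutes with the moves}.

For $g=u+T$, formula (\ref{push}) gives $g'=u'+T$, with
\begin{equation}\label{pushL}
u'=u-c\,e_{i-1}+c'e_i,\qquad c'=\frac{c\,u^{(i)}}{u^{(i-1)}-c}.
\end{equation}
The product $\prod u^{(j)}$ is preserved, and the pairs $(u,c)$, $(u',c')$ and
$(u',c)$ are birationally related. Hence \emph{any} word $M$, together with
$L=u+T$, defines a lattice system, in which each square is subdivided into a
column of elementary squares. For the word (\ref{word}) this system is
$\cD(N,k,Z)$.

\subsection{Affine Permutations}\label{sec-perm}

Consider bijections $f$ of $\ZZ$ with $f(j+N)=f(j)+N$. An \emph{inversion} is a
pair $i<j$ with $f(i)>f(j)$, and $\inv f$ counts inversions up to translation by
$N$. The \emph{slope} of $j$ is $\nu(j)=\lim f^t(j)/(Nt)$. The sum of the slopes
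over a period is the mean of the \emph{displacement} $f(j)-j$. Since
$f^t(j)=j+Nt\,\nu(j)+O(1)$,
$$
\inv f^t=tA(f)+O(1),\qquad A(f)=\sum_{0\le i<j<N}|\nu(i)-\nu(j)| .
$$
Thus $\inv f\ge A(f)$. When equality holds, $f$ is called \emph{straight}. It is
equivalent to require that $\inv f^t=t\inv f$ for all $t$, or that no two points
change their order twice under iteration.

Reading a word from left to right, let $x_i$ act as the permutation $s_i$ which
exchanges $j-1$ and $j$ for all $j\equiv i$, and let $T$ act as $j\mapsto j+1$.
The word is \emph{reduced} if no two points cross twice. Its number of letters
is then the number of inversions. Reduced words of the same permutation are
related by (\ref{m1}) and (\ref{m2}). The word (\ref{word}) is reduced and has
the permutation
\begin{equation}\label{fZ}
f_Z(j)=j+k\quad(j\notin Z),\qquad f_Z(j)=j^++k\quad(j\in Z),
\end{equation}
where $Z$ is lifted to $\ZZ$ and $j^+$ is its next element after $j$.

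The permutations $f_Z$ are exactly those with mean displacement $k+1$ and
$f(j)\ge j+k$ for all $j$. Indeed, $f-k$ then moves no point to the left and has
mean displacement $1$. So exactly one point jumps over each half-integer, and
each point which moves is sent to the next such point.

In an arbitrary word, delete from left to right each letter which would cross
two points for a second time. The permutation of the remaining reduced word is
the \emph{Demazure product}, which is associative. By the exchange property,
each deletion can be carried out by the moves (\ref{moves}).

Let $f_t$ be the Demazure product of $t$ copies of (\ref{word}), and let $C_t$
be the set of pairs of \emph{final} positions whose points have crossed. By
associativity, $f_{t+1}$ has a reduced word which ends in one for $f_t$, so
$C_t\subseteq C_{t+1}$. The letters kept in the next copy depend only on which
pairs within a fixed distance belong to $C_t$. There are finitely many such
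pairs up to translation. So, after some $t_0$ copies, the same subword is always
kept. It is the word (\ref{word}) of a pattern $Z'\supseteq Z$, and
\begin{equation}\label{ft}
f_t=f_{Z'}^{\,t-t_0}\circ f_{t_0},\qquad
\inv f_t=\inv f_{t_0}+(t-t_0)(N-|Z'|),\qquad t\ge t_0 .
\end{equation}
In particular, $f_{Z'}$ is straight, and $Z'=Z$ exactly when $f_Z$ is straight.

\subsection{Slopes}\label{sec-slopes}

We need the decomposition of a difference module over a complete inversive field
into pure parts \cite[Section 14.4]{Ke}. In matrix form it reads as follows.

\begin{Pro}[Slope decomposition \cite{Ke}]\label{slope}
Let $\cS$ be an automorphism of a field $K$, extended to $K((\eps))$ by
$\cS\eps=\eps$. Let $M\in GL_N(K((\eps)))$ and
$\Phi_t=\cS^{t-1}(M)\cdots\cS(M)M$. There are unique numbers $\nu_1<\dots<\nu_s$
and unique nonzero complementary projectors $\Pi_1,\dots,\Pi_s$ over $K((\eps))$
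such that $\cS(\Pi_\alpha)=M\Pi_\alpha M^{-1}$ and
$$
\ord(\Phi_t\Pi_\alpha)\ge t\nu_\alpha-O(1),\qquad
\ord(\Pi_\alpha\Phi_t^{-1})\ge-t\nu_\alpha-O(1).
$$
\end{Pro}

Here $\ord$ is the least order in $\eps$ of the entries. We call the
$\nu_\alpha$ the slopes of $M$, and the ranks of the $\Pi_\alpha$ their
multiplicities. By uniqueness, nothing changes when $K$ is enlarged. The two
estimates have the following consequences.
\begin{itemize}
\item[(S1)] The least order of an $r\times r$ minor of $\Phi_t$ is $t$ times the
sum of the $r$ smallest slopes, up to $O(1)$.
\item[(S2)] For a nonzero block $X_{\beta\alpha}=\Pi_\beta X\Pi_\alpha$ we have,
uniformly in $X$,
$$
\ord(\Phi_tX_{\beta\alpha}\Phi_t^{-1})
=\ord X_{\beta\alpha}+t(\nu_\beta-\nu_\alpha)+O(1).
$$
\item[(S3)] If $\cS(X)=MXM^{-1}$, then $X$ commutes with every $\Pi_\alpha$.
This follows from (S2), since
$\Phi_tX_{\beta\alpha}\Phi_t^{-1}=\cS^t(X_{\beta\alpha})$ has constant order.
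\end{itemize}

We apply this with $\eps=z$, both to $M$ over $K=\CC(v_{0,n}:n\in\ZZ)$ and to
$M_*$ over $\CC$. The slopes of $M_*$ are the orders of its eigenvalues, which
are the slopes of $P$. The moves preserve positivity. So for both $M$ and $M_*$
they turn $\Phi_t$ into a reduced word for $f_t$ with nonzero parameters. Since
$x_i(c)\in\cB s_i\cB$ for $c\ne0$, the multiplication rule for Bruhat cells
\cite{IM} gives
$$
\Phi_t\in\cB\,\Big(\sum_{j=0}^{N-1}e_jT^{f_t(j)-j}\Big)\,\cB .
$$
Factors from $\cB$ do not change the least order in $\lambda$ of the $r\times r$
minors. That order is therefore the sum of the $r$ smallest displacements of
$f_t$. By (S1) and (\ref{ft}), $M$, $M_*$ and $f_{Z'}$ have the same slopes.
Hence $A=A(f_{Z'})=N-|Z'|$, and we have shown:

\begin{Pro}\label{polygon}
The slopes of $M$ at $z=0$, with multiplicities, are those of $P$. There is a
minimal pattern $Z'\supseteq Z$ with the same polygon, and $d=|Z'|-|Z|\ge0$. The
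system is minimal if and only if $f_Z$ is straight, and $P$ then has the slopes
of $f_Z$.
\end{Pro}

For $a\ne0$ we also need the slopes of $L$ with respect to $\cS_m$ and
\begin{equation}\label{eps}
\eps=\det(u+T)=a-(-\lambda)^N .
\end{equation}
At $\eps=0$ every product of consecutive matrices $L$ has rank $N-1$. To see
this, specialise $u$ to a constant scalar and note that $T$ has distinct
eigenvalues. Fitting's lemma, applied to $x\mapsto\cS_m^{-1}(Lx)$ modulo each
power of $\eps$, now splits the regular vectors into an invertible part of rank
$N-1$ and a part of rank $1$ on which $L$ vanishes at $\eps=0$. Since $\det L$
has a simple zero, the slopes are $0$ and $1$. The projector $\Pi$ of slope $1$
satisfies
\begin{equation}\label{Pi}
\Tr\Pi=1,\qquad \Pi\ \mbox{ and }\ \eps^{-1}L\Pi\ \mbox{ are regular at }\eps=0 .
\end{equation}

\section{First Integrals}\label{sec-int}

We now count the first integrals of $\cD(N,k,Z)$, by identifying them with the
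invariants of a group action.

An \emph{$m$-integral} is a local function with $\cS_mI=I$. By (F1) and (F2), it
can be shifted to a function of $v_{0,0},\dots,v_{0,t-1}$ alone, for some $t$.
Let $J_m(t)$ be the number of algebraically independent $m$-integrals in these
variables. Define $n$-integrals and $J_n(t)$ in the same way, using
$u_{0,0},\dots,u_{t-1,0}$. The shifts of a nonconstant integral in the other
direction are independent. So if one of these numbers is bounded in $t$, it is
zero.

\subsection{Integrals in the $m$ Direction}

Pushing defines a rational action of $\cB$, with complex coefficients, on the
$t(N-|Z|)$ parameters of the word $\Phi_t$. Scalar series act trivially. So does
any $g$ equal to $1$ modulo a high enough power of $T$, since conjugation by a
letter lowers powers of $T$ by at most two. We thus have an action of a
connected, finite dimensional algebraic group. The shift $\cS_m$ is the action of
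$u+T$, so invariants of $\cB$ are $m$-integrals.

Conversely, let $I$ be an $m$-integral. The elements of the Lie algebra
$\mathfrak b$ of $\cB$ which annihilate $I$ form a subalgebra $\mathfrak a$,
containing the scalars and all series of high enough order. We differentiate the
invariance of $I$ under $(u+T)^{-1}(\tilde u+T)$ at $\tilde u=u$. This shows
that, for every traceless diagonal $h$, the algebra $\mathfrak a$ contains
$$
(1+u^{-1}T)^{-1}h=\theta\sum_{j=0}^{N-1}(-u^{-1}T)^jh,\qquad
\theta=\frac{a}{a-(-\lambda)^N}.
$$
The functions $1$ and $1/(u^{(i)}\cdots u^{(i+j-1)})$, $0<j<N$, are linearly
independent on $\prod u^{(i)}=a$. Hence $\theta h$ and all $\theta e_iT$ belong
to $\mathfrak a$. The $e_iT$ are Chevalley generators of the loop algebra of
$sl_N$, and generate every traceless $X_jT^j$ with $X_j$ constant and $j\ge1$.
Since $\theta=1+O(z)$, descending induction on $j$ gives
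$\mathfrak a=\mathfrak b$. The $m$-integrals are therefore exactly the
invariants of $\cB$.

By Rosenlicht's theorem \cite{Ro}, the number of independent rational invariants
is the codimension of a generic orbit. The dimension of that orbit is the
codimension in $\mathfrak b$ of the isotropy algebra, which we compute over
$K=\CC(v_{0,n}:n\in\ZZ)$. By (\ref{push}), $X\in\mathfrak b$ fixes all
parameters exactly when $WXW^{-1}\in\mathfrak b$ for every right hand segment
$W$ of the word $\Phi_t$. Each such $W$ is some $\Phi_j$, $0\le j\le t$,
multiplied by a part of one copy of (\ref{word}). The blocks of
$\Phi_jX\Phi_j^{-1}$ are cut out by the projectors $\cS_n^j(\Pi_\alpha)$, whose
orders do not depend on $j$. By (S2), the isotropy algebra therefore lies
between the two spaces defined by
$$
\ord X_{\beta\alpha}\ \ge\ t\max(\nu_\alpha-\nu_\beta,0)\pm C
\qquad\mbox{for all }\alpha,\beta,
$$
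with $C$ independent of $t$. The blocks $X_{\beta\alpha}$ form a space of
dimension $r_\alpha r_\beta$ over $K((z))$. By (\ref{area}), the orbit has
dimension $tA+O(1)$, and so $J_m(t)=td+O(1)$.

\subsection{Integrals in the $n$ Direction}

Move all powers of $T$ in $\Phi_N$ to the right. The indices of the letters then
fill the set $E=(\ZZ_N\setminus Z)+(k+1)\ZZ$. If $E\ne\ZZ_N$, the corresponding
$s_i$ generate a finite group, so $\inv f_t$ is bounded and $A=0$. Conversely,
if $A=0$, all letters after the first $t_0$ copies are deleted. Were $E=\ZZ_N$,
every two adjacent points would then have crossed, which contradicts
periodicity. Thus $A=0$ exactly when $E\ne\ZZ_N$.

Words act rationally on the $t(N-1)$ variables $u_{0,0},\dots,u_{t-1,0}$, by
(\ref{pushL}) applied along a row, and $\cS_n$ is the action of $M$. If
$E\ne\ZZ_N$, this is the action of an element of a fixed finite dimensional
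group. That group is generated by the $x_i(c)$, $i\in E$, and conjugation by
$T^{k+1}$. Its invariants give $J_n(t)=t(N-1)+O(1)$.

Now let $E=\ZZ_N$. An $n$-integral is invariant under $\Phi_N$. Setting all
parameters but one to zero, we see that it is invariant under every $x_i(c)$. It
is then annihilated by the Lie algebra generated by the $e_iT^{-1}$, which
consists of the traceless polynomials $X$ in $T^{-1}$ with no constant term.
Such an $X$ acts on $L_j=\cS_m^j(L)$ by
$$
\delta L_j=X_{j+1}L_j-L_jX_j,\qquad X_0=X,
$$
where $X_{j+1}$ is the principal part of $L_jX_jL_j^{-1}$ at $\lambda=0$. If
$\delta L_0=\dots=\delta L_{t-1}=0$, the conjugate of $X$ by $L_{t-1}\cdots L_0$
equals $X_t$, and so is regular at $\eps=0$. By (S2), the block $(1-\Pi)X\Pi$
must vanish there to order $t-O(1)$. Any finite traceless jet at $\eps=0$ is
attained by some $X$, so these are $t(N-1)-O(1)$ independent conditions. The
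vector fields $\delta$ have at least this rank. Hence $J_n(t)$ is bounded, and
so is zero.

The two calculations give the following.

\begin{Pro}[First integrals]\label{integrals}
For the system $\cD(N,k,Z)$:
\begin{enumerate}
\item $J_m(t)=td+O(1)$. In particular, the system is minimal if and only if all
its $m$-integrals are constant.
\item If $A>0$, all its $n$-integrals are constant.
\item $A=0$ if and only if $Z$ contains a whole residue class modulo
$\gcd(N,k+1)$. The system is then Darboux integrable, in the sense that it has as
many integrals per site as free variables in each direction:
$$
J_m(t)=t(N-|Z|)+O(1),\qquad J_n(t)=t(N-1)+O(1).
$$
\end{enumerate}
\end{Pro}

\section{Classification of the Degenerate Case}\label{sec-class}

We show that the polygon is a complete invariant of minimal systems and find the
polygons which occur. We then relate the remaining systems to the minimal ones
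and list the low dimensional cases.

\subsection{Equivalent Lax Pairs}

An equivalence replaces $\Phi_t$ by $\cS_n^t(G)\Phi_tG^{-1}$. By (S1) and
Proposition \ref{polygon}, it preserves $P$.

For the converse we use three operations on the systems defined by words.
\begin{enumerate}
\item The moves (\ref{m1}) and (\ref{m2}). They are birational and commute with
pushing, so they are equivalences with $G=1$.
\item Conjugation by $G=T$, which relabels the components.
\item The \emph{cyclic shift}, which replaces $M=x_i(c)W$ by
$W\,x_i(\cS_n^{-1}c)$. It only regroups the rows of the subdivided lattice, so
it is an equivalence with $G=x_i(-\cS_n^{-1}c)$. It replaces the permutation $f$
by $s_ifs_i$.
\end{enumerate}

Let two minimal systems have the same polygon. Their permutations $f,\tilde f$
are straight and have the same slopes. A straight permutation has no inversion
between points of equal slope, since a suitable power translates both points
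equally and would restore their order. The points of slope $\nu_\alpha$ thus
form an ordered copy of $\ZZ$, on which translation by $N$ is the shift by
$r_\alpha$ places and $f$ is the shift by $p_\alpha$ places. Matching these
copies for $f$ and $\tilde f$ shows that they are conjugate. After operation 2,
we may assume that the conjugating element lies in the affine Weyl group
generated by the $s_i$.

He and Nie \cite[Section 3]{HN} proved that \emph{two straight elements of an
extended affine Weyl group, conjugate under the affine Weyl group, are joined by
a chain of steps $f\mapsto s_ifs_i$ which preserve the length}. Here the length
is $\inv f$. If such a step changes $f$, the exchange property shows that $f$
has a reduced word which begins or ends with $x_i$. The step is then a cyclic
shift or its inverse, combined with operation 1. So the two systems are
equivalent.

\subsection{The Polygons which Occur}

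Let $P$ be any polygon of level $k$. By Section \ref{sec-perm} and Proposition
\ref{polygon}, it belongs to a minimal system if some straight permutation has
the slopes of $P$ and all displacements at least $k$. Existence theorems of this
kind are known for admissible sets in affine Weyl groups \cite{He1} and for
dimer models \cite{IU}. We give a direct argument.

Straight permutations with the given slopes exist. Take disjoint sets
$\xi_\alpha+r_\alpha^{-1}\ZZ$ of real numbers, label their union increasingly by
$\ZZ$, and translate the $\alpha$th set by $\nu_\alpha$. No two points then
cross twice.

\subsubsection*{The Case $\nu_1>k/N$}

Among the straight permutations with these slopes, choose $f$ with the least
displacement $q$ as large as possible. Subject to this, let the set $Y$ of
points of displacement $q$ have as few residues as possible. Suppose that $q<k$.
Then $Y\ne\ZZ$, because the mean displacement is $k+1$.

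Define $g(j)=j+q+1$ for $j\in Y$. For $j\notin Y$, let $g(j)$ be the largest
integer which is at most $f(j)$ and is not in $Y+q+1$. This rule matches the
complements of $Y+q$ and $Y+q+1$ in increasing order, so $g$ is a permutation.
All its displacements are at least $q+1$, since for $j\notin Y$ the integer
$j+q+1$ is one of the candidates. Write $f=h\circ g$. Then $h$ permutes finite
intervals cyclically, with displacement $-1$ on $g(Y)$ and at least $0$
elsewhere. In particular, $g$ has mean displacement $k+1$.

Every inversion $i<j$ of $g$ is an inversion of $f$. Indeed, $i\in Y$ is
impossible, since then $g(i)<j+q+1\le g(j)$. Outside $Y$ the two permutations
order the points alike. For $i\notin Y$ and $j\in Y$ we have
$f(i)\ge g(i)>g(j)>f(j)$. Consequently $\inv f=\inv h+\inv g$.

The conjugate $g\circ h$ of $f$ has the same slopes and no more inversions, so it
is straight. Its displacements are at least $q$, and can equal $q$ only on
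$g(Y)$. By our choice of $f$, they equal $q$ on the whole of $g(Y)$. We may
therefore repeat the construction with $g\circ h$, and so on indefinitely. This
gives
$$
f^t=h_0\circ\dots\circ h_{t-1}\circ\gamma_t,\qquad
\gamma_t=g_{t-1}\circ\dots\circ g_0,\qquad
\gamma_t(j)=j+t(q+1)\quad(j\in Y).
$$
The inversion numbers of the factors add up to $tA=\inv f^t$, so inversions of
$\gamma_t$ are inversions of $f^t$. The displacement of a point equals the mean
displacement, plus the number of points it overtakes, minus the number which
overtake it. For $j\in Y$ we obtain
\begin{align*}
t(q+1)&\ge t(k+1)-\#\{i<j:f^t(i)>f^t(j)\}\\
&\ge t(k+1)-t\sum_\beta r_\beta(\nu_\beta-\nu_1)-O(1)=tN\nu_1-O(1).
\end{align*}
Thus $q+1\ge N\nu_1>k$, which contradicts $q<k$.

\subsubsection*{The Case $\nu_1=k/N$}

Put $N'=N-r_1$ and $k'=k-p_1$, so that $k'/N'=k/N$. The first case gives a
straight $f'$ of period $N'$, with the remaining slopes and with displacements
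at least $k'$. Let $\kappa=\gcd(N,k)$. Then $r_1$ is a multiple of $N/\kappa$,
so we can choose a union $Y$ of residue classes modulo $\kappa$ with $r_1$ points
in each period. Let $f(j)=j+k$ on $Y$. Label the complement of $Y$ increasingly
by $\ZZ$, and let $f$ act there as $f'$. In this labelling the translations by
$N$ and $k$ become those by $N'$ and $k'$. So $f$ has the required slopes and all
displacements at least $k$. Relative to a point of $Y$, no point ever moves to
the left. Hence no two points cross twice, and $f$ is straight.

This completes the proof of the main result.

\begin{Pro}[Classification]\label{classification}
For every $N\ge2$ and $0\le k<N$, the map $Z\mapsto P$ induces a bijection
between the equivalence classes of minimal systems $\cD(N,k,Z)$ and the polygons
of level $k$. The degenerate systems with no nonconstant first integrals
correspond to the polygons of positive area.
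\end{Pro}

\subsection{B\"acklund Transformations to Minimal Systems}

Let $G$ be a reduced word for $f_{t_0}$, and let $M'$ denote the word
(\ref{word}) of the pattern $Z'$. The word $MG$ has Demazure product
$f_{t_0+1}$, for which $GM'$ is a reduced word by (\ref{ft}). The moves therefore
solve the first of the equations
\begin{equation}\label{BT}
M\,G=\cS_n(G)\,M',\qquad L\,G=\cS_m(G)\,L'
\end{equation}
rationally for $\cS_n(G)$ and $M'$. The second is solved for $\cS_m(G)$ and
$L'=u'+T$ by (\ref{pushL}). Now push $\cS_n(L)$ backwards through both sides of
the first equation. Since pushing commutes with the moves, the two values of
$\cS_m\cS_n(G)$ agree and $\cS_n(L')M'=\cS_m(M')L'$.

\begin{Pro}\label{backlund}
Setting $d$ suitable further components of $v$ to zero reduces $\cD(N,k,Z)$ to a
minimal system $\cD(N,k,Z')$ with the same polygon. Equations (\ref{BT}), with a
generic initial value of $G$, map generic solutions of the first system to
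solutions of the second.
\end{Pro}

\subsection{Integrable Systems in Low Dimensions}

A lattice point $(r,p)$ with $0\le p<r<N$ is the third vertex of exactly one
triangular polygon, of level $k=\lfloor Np/r\rfloor$. So there are $N(N-1)/2$
classes with $s=2$. Inspection of these points shows that for $N\le5$ there are
no other classes of positive area. For $N\le4$, representatives are as follows,
as can be checked from the cycles of (\ref{fZ}).
\begin{center}
\begin{tabular}{ccccl}
$N$&$k$&$Z$&$(r,p)$&System in \cite{FX}\\ \hline
2&0&$\{1\}$&$(1,0)$&Hirota's KdV equation\\ \hline
3&0&$\{2\}$&$(2,0)$&two-component Hirota system\\
3&0&$\{1,2\}$&$(1,0)$&first six-point equation\\
3&1&$\{0,2\}$&$(2,1)$&second six-point equation\\ \hline
4&0&$\{3\}$&$(3,0)$&three-component Hirota system\\
4&0&$\{2,3\}$&$(2,0)$&\\
4&0&$\{1,2,3\}$&$(1,0)$&eight-point equation\\
4&1&$\{0,1\}$&$(3,1)$&\\
4&2&$\{1,3\}$&$(2,1)$&\\
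4&2&$\{0,1,2\}$&$(3,2)$&
\end{tabular}
\end{center}
The two examples which reduce to ordinary difference equations in \cite{FX} have
$k=N-1$, and so $A=0$. The position of the zeros matters as well as their
number: $\cD(4,1,\{0,1\})$ has no first integrals, whilst $\cD(4,1,\{0,2\})$ is
Darboux integrable.

For $N=6$ there are $17$ classes of positive area, two of which are
quadrilaterals. The system $\cD(6,2,\{1,3\})$ has slopes $\frac13,\frac12,1$,
and $\cD(6,3,\{1,2,4\})$ has slopes $\frac12,\frac23,1$.

\subsection{Integrable Systems in $N$ Dimensions}

For $k=0$, the permutation $f_Z$ has slope $0$ outside $Z$ and slope $1/|Z|$ on
$Z$, so it is always straight. Two such systems are thus equivalent exactly when
they have the same number of zeros.

Every $s\ge2$ occurs. Take an integer $R\ge\max(s,\,s(s-1)/2)$ and the sides
$(R,1),(R-1,1),\dots,(R-s+1,1)$. Then $k=s-1$ and $N=sR-s(s-1)/2\ge kR$, so
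$\nu_1=1/R\ge k/N$ and the polygon has level $k$.

\section{Symmetries}\label{sec-sym}

We now return to (\ref{lax}) with any admissible pattern, whether generic,
degenerate or fully degenerate. A \emph{local symmetry} is a derivation of $\cF$
over $\CC$ which commutes with both shifts. We build such symmetries from the
projectors of Proposition \ref{slope}, prove that they commute and are
independent, and then identify the flows generated by the master symmetry.

\subsection{Hierarchies of Commuting Flows}

At $z=(-1)^Na$ take the projectors of $L$ with respect to $\cS_m$. At
$z=(-1)^Nb$ take those of $M$ with respect to $\cS_n$. Each Laurent coefficient
is a rational function of finitely many $u_{m,0}$ in the first case, and of
finitely many $v_{0,n}$ in the second. This is the source of locality.

Since $\cS_m(\Phi_t)=\cS_n^t(L)\Phi_tL^{-1}$, the matrices
$L^{-1}\cS_m(\Pi_\alpha)L$ have the defining properties of the projectors
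$\Pi_\alpha$ of $M$, and so coincide with them. The same argument applies to the
projectors of $L$. All the projectors therefore satisfy
\begin{equation}\label{Theta}
\cS_m(\Theta)=L\Theta L^{-1},\qquad \cS_n(\Theta)=M\Theta M^{-1}.
\end{equation}
If the two points coincide, the two families commute by (S3).

Let $\zeta$ be one of the points, and $\Theta$ a polynomial in the projectors at
$\zeta$ with coefficients in $\CC((z-\zeta))$. Let $H$ be its principal part.
This is the rational graded matrix which vanishes at $\lambda=\infty$, has no
pole except at $\zeta$, and differs there from $\Theta$ by a regular matrix. Put
\begin{equation}\label{flow}
\pa_\Theta L=\cS_m(H)L-LH,\qquad \pa_\Theta M=\cS_n(H)M-MH .
\end{equation}

The matrices $(\pa_\Theta L)T^{-k_1}$ and $(\pa_\Theta M)T^{-k_2}$ are bounded at
infinity. By (\ref{Theta}) we may replace $H$ by $H-\Theta$, so they have no
poles. Being graded, they are diagonal and independent of $\lambda$. Evaluation
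at $\lambda=0$ gives
\begin{equation}\label{flow-uv}
\pa_\Theta u^{(i)}=u^{(i)}\big(\cS_mh^{(i)}-h^{(i+k_1)}\big),\qquad
\pa_\Theta v^{(i)}=v^{(i)}\big(\cS_nh^{(i)}-h^{(i+k_2)}\big).
\end{equation}
Here $h$ is the value at $\lambda=0$ of $H$ if $\zeta\ne0$, and of $H-\Theta$ if
$\zeta=0$. The zero patterns are preserved. So are $a$ and $b$, because
$\Tr\Theta$, and hence $\Tr h$, does not depend on the fields. Formulae
(\ref{flow}) and their shifts satisfy the linearisation of
$\cS_n(L)M=\cS_m(M)L$ identically. The derivation which they define on a
staircase is therefore given by the same formulae on every edge, and it is a
local symmetry.

\subsubsection*{Commutativity}

Let $\Pi'$ be any of the projectors, at either point, and put
$X=\pa_\Theta\Pi'-[H,\Pi']$. Differentiating (\ref{Theta}) shows that $X$ also
satisfies (\ref{Theta}), so it commutes with $\Pi'$ by (S3). From
$\Pi'^2=\Pi'$ we get $X=X\Pi'+\Pi'X$, and together these force $X=0$. Thus
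\begin{equation}\label{evol}
\pa_\Theta\Theta'=[H,\Theta']
\end{equation}
for any second choice $\Theta'$, whose principal part we call $H'$. The
commutator $[\pa_\Theta,\pa_{\Theta'}]$ has the form (\ref{flow}), with the
matrix
$$
C=\pa_\Theta H'-\pa_{\Theta'}H+[H',H].
$$
Near either point write $H=\Theta+\rho$ and $H'=\Theta'+\rho'$ with regular
$\rho,\rho'$, replacing $\Theta$ or $\Theta'$ by zero if it belongs to the other
point. As $[\Theta,\Theta']=0$, we have modulo regular matrices
\begin{equation}\label{C}
C\equiv[H,\Theta']-[H',\Theta]+[H',H]=[\rho',\rho]\equiv0 .
\end{equation}
So $C$ has no poles and vanishes at infinity, whence $C=0$.

\subsubsection*{Independence}

Suppose that a linear combination of the flows vanishes, and let $H$ be the
corresponding combination of principal parts. Then $H$ satisfies (\ref{Theta}).
It is conjugate to $(\cS_m\cS_n)^j(H)$ by Lax matrices of the first quadrant, so
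its coefficients lie in $\cF_+$ by (F1). By (F2) and (\ref{Theta}) they are
constants. Hence $H$ commutes with $L$ and $M$ for all allowed $u$ and $v$.

The allowed $u$ affinely span the diagonal matrices which vanish on $Z_1$. So
$H$ commutes with $T^{k_1+1}$ and $e_iT^{k_1}$, and thus with $e_iT^{-1}$, for
$i\notin Z_1$. The same holds for $i\notin Z_2$. Since $Z_1\cap Z_2=\emptyset$,
it commutes with every $e_iT^{-1}$ and is scalar. At each point, $\Theta$ is then
a scalar plus a regular matrix, so all its eigenvalues have the same principal
part. Combining this with Proposition \ref{polygon}, we obtain:

\begin{Pro}[Local hierarchies]\label{symmetries}
For every admissible pattern, the flows $\pa_\Theta$ are pairwise commuting local
symmetries of (\ref{sys}). In the degenerate case, the flows with
$$
\Theta=\eps^{-j}\,\Pi\quad\mbox{and}\quad\Theta=z^{-j}\,\Pi_\alpha,\qquad
j\ge1,\quad 2\le\alpha\le s,
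$$
are linearly independent. The first family gives differential-difference
equations for $u$ in the $m$ direction. The other $s-1$ families give
differential-difference equations for $v$ in the $n$ direction. These $s-1$
families, with $s$ taken from the polygon of $M$, are also independent in the
fully degenerate case.
\end{Pro}

\subsection{The Master Symmetry}

Let $a\ne0$, with $b$ arbitrary. Write $\Theta_j=\eps^{-j}\Pi$, with principal
part $H_j$ and flow $\pa_j$. By (\ref{Pi}), $LH_1T^{-k_1}$ has no poles. It is
bounded at infinity, so it is diagonal and independent of $\lambda$. Moreover
$\Tr H_1=1/\eps$. Together with (\ref{flow}), these are the conditions which
determine the first symmetry $X^1$ in \cite[Section 6.1]{FX}, so $X^1=\pa_1$.

The master symmetry $\pa_\tau$ of \cite{FX} is (\ref{flow}) with $H=mH_1$, where
$a$ is now a variable and $\pa_\tau a=1$. The higher flows are defined there by
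$X^{j+1}=[\pa_\tau,X^j]$. The proof of (\ref{evol}) gives
$\pa_\tau\Pi=[mH_1,\Pi]$, the derivative being taken at fixed $\lambda$. Since
$\pa_\tau\eps=1$,
$$
\pa_\tau\Theta_j=[mH_1,\Theta_j]-j\,\Theta_{j+1}.
$$
The derivation $\pa_\tau$ takes regular series to regular series. So the
calculation (\ref{C}) applies to $[\pa_\tau,\pa_j]$, with one extra term, and
gives $C\equiv-j\Theta_{j+1}$. Hence $C=-jH_{j+1}$.

\begin{Pro}\label{master}
For every coprime system with $a\neq0$ we have $[\pa_\tau,\pa_j]=-j\,\pa_{j+1}$,
and so $X^{j+1}=(-1)^jj!\,\pa_{j+1}$. The flows $X^j$ are linearly independent,
commute pairwise and are symmetries of the discrete system. For $b\ne0$ the same
holds in the $n$ direction.
\end{Pro}

\subsection{Examples}

\begin{ex}[$N=3$, level structure $(0,1;1,2)$, $v^{(2)}=0$]
This is $\cD(3,1,\{2\})$. We have $\det(\mu+M_*)=\mu^3-2z\mu+z^2$, so $A=1$,
$d=1$ and $s=2$. We suppress the index $m$ and put
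$$
y_n=v^{(1)}_n+v^{(0)}_{n-1},\qquad R_n=\frac{v^{(1)}_n}{v^{(0)}_{n-1}},\qquad
U_n=\frac1{y_ny_{n+1}y_{n+2}} .
$$
A cyclic shift and the move (\ref{m3}) turn $M=x_0(v^{(0)})x_1(v^{(1)})T^2$ into
$x_1(y)T^2$, and $L$ into some $w+T$. By (\ref{pushL}), the system becomes
\begin{gather*}
w^{(0)}_{n+1}=w^{(2)}_n-y_n,\qquad
w^{(1)}_{n+1}=\frac{w^{(0)}_nw^{(2)}_n}{w^{(0)}_{n+1}},\qquad
w^{(2)}_{n+1}=w^{(1)}_n,\\
\frac{\cS_my_n}{y_n}=\frac{w^{(0)}_n}{w^{(0)}_{n+1}},\qquad
\frac{\cS_mR_n}{R_n}=\frac{w^{(2)}_n}{w^{(0)}_{n+1}} .
\end{gather*}
Under $\cS_m$, both $R_{n+2}/R_n$ and $y_ny_{n+1}y_{n+2}$ are multiplied by
$w^{(0)}_n/w^{(0)}_{n+3}$. Their ratio is the integral (\ref{intro-I}). The
choice $\Theta=z^{-1}\Pi_2$ gives the symmetry
\begin{equation}\label{ex-sym}
\pa\log y_n=U_n-U_{n-2},\qquad \pa\log R_n=U_n+U_{n-1}+U_{n-2},
\end{equation}
with $\pa\log w_n=(\cS_m-1)\diag(-U_{n-1}-U_{n-2},\,U_{n-1},\,U_{n-2})$, as
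substitution into the system confirms. The function $U_n$ obeys the
Bogoyavlensky lattice, in agreement with the results of \cite{BMX} for the
six-point equations.
\end{ex}

\begin{ex}[$N=3$, a fully degenerate system]
Take $k_1=k_2=0$, $Z_1=\{0\}$ and $Z_2=\{1\}$. The compatibility conditions are
\begin{gather*}
v^{(0)}_{m+1,n}=-u^{(1)}_{m,n},\qquad
u^{(1)}_{m,n+1}=u^{(2)}_{m,n}-v^{(2)}_{m,n},\\
v^{(0)}_{m,n}=v^{(2)}_{m+1,n}-u^{(2)}_{m,n+1},\qquad
u^{(2)}_{m,n+1}v^{(2)}_{m,n}=v^{(2)}_{m+1,n}u^{(2)}_{m,n}.
\end{gather*}
By Proposition \ref{symmetries} with $s=2$, this system has infinitely many
commuting local symmetries. The last equation is solved by
$u^{(2)}_{m,n}=\phi_{m+1,n}/\phi_{m,n}$ and
$v^{(2)}_{m,n}=\phi_{m,n+1}/\phi_{m,n}$. Eliminating $u^{(1)}$ and $v^{(0)}$ then
gives (\ref{hex}).
\end{ex}

\section{Conclusions \& discussion}

The degenerate coprime $\ZZ_N$ graded systems are governed by the Newton polygon
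of one constant matrix. Its area fixes the number of first integrals per site,
each lower side after the first gives a hierarchy of local symmetries, and the
polygon itself labels the minimal systems. Systems with two hierarchies from our
construction in the same direction first appear at $N=6$, so they could not be
seen in the examples with $N\le3$.

Several questions remain. We have not shown that our flows exhaust the local
symmetries, nor decided when the degenerate direction has a local master
symmetry. Our equivalence keeps the lattice directions and the spectral
parameter fixed, and wider transformations can identify further systems. The two
six-point equations, for example, are related by a reflection of the lattice
\cite{FX}. In the fully degenerate case we have listed the systems and
constructed symmetries, but have not classified them up to equivalence. Finally,
we have not treated degenerations of the non-coprime Lax pairs, in which generic
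and degenerate blocks can be mixed.

\end{document}
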